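\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vol}{{\rm vol}}

\title{Equidistribution of Zeros of Random Holomorphic Sections towards Canonical K\"ahler Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random holomorphic sections whose law involves no choice of metric. On a K\"ahler-Einstein Fano manifold with finite automorphism group, pluri-anticanonical divisors drawn from the Weil-Petersson volume equidistribute towards the K\"ahler-Einstein metric. On any Fano manifold, the Weil-Petersson volumes of large linear systems obey a zero-one law which characterizes K-semistability. For a general polarization with finite automorphism group, a similar construction recovers the K\"ahler metric of constant scalar curvature whenever it exists. The main tool is a large deviation estimate for arbitrary Monge-Amp\`ere measures on projective spaces of large dimension.
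\end{abstract}

\noindent
{\bf Classification AMS 2020:} 32A60, 32L10, 32Q20, 32Q26, 32U40.

\section{Introduction}

Shiffman-Zelditch \cite{sz} showed that the zeros of random sections of high powers of a positive line bundle equidistribute towards its curvature form. Dinh-Sibony \cite{ds} gave a quantitative version which allows singular probability measures. Shao \cite{sh} treated Monge-Amp\`ere measures on the spaces of sections whose H\"older potentials are exponentially close to the Fubini-Study potential. For more recent universality theorems, see \cite{bcm,bcmn,bbo}.

In these results a Hermitian metric is chosen first, and the zeros recover its curvature or equilibrium current. Two questions arise. Where do the zeros go when the Monge-Amp\`ere measure is far from the Fubini-Study one? And can random zeros find a canonical metric which was not put into their law? We answer the first question by a variational principle, and use it to answer the second.

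Throughout, $X$ is a connected projective manifold of dimension $k$ and $L$ is an ample line bundle. We write $k_n=\dim\PP H^0(X,L^n)$, so that $k_n\asymp n^k$, and $[Z_s]$ for the zero current of a section $s$. We use $dd^c=\frac{i}{\pi}\partial\bar\partial$. A \emph{homogeneous potential} on a vector space $W$ is a p.s.h.\ function $\Phi$ on $W\setminus\{0\}$ such that $\Phi(\zeta s)=\Phi(s)+\log|\zeta|$ for $\zeta\in\mathbb{C}^*$. Then $dd^c\Phi$ descends to a positive closed current in the hyperplane class of $\PP W$. Its non-pluripolar top power is denoted by $\sigma_\Phi$. This measure has mass at most $1$.

Suppose first that $X$ is Fano and $L=K_X^{-1}$. For $s\in H^0(X,L^n)\setminus\{0\}$, the expression $|s|^{-2/n}$ is an intrinsic measure on $X$, the volume form of the log Calabi-Yau pair $(X,\frac1nZ_s)$. For large $n$,
\begin{equation}\label{wp}
\Phi_n(s)=-\frac n2\log\int_X|s|^{-2/n}
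\end{equation}
is a homogeneous potential. Up to a factor, $dd^c\Phi_n$ is the Weil-Petersson form of this family of pairs, that is, the curvature of its Hodge line bundle. See \cite{abb} for this bundle and \cite{th} for the case $X=\PP^1$. We call $\sigma_n:=\sigma_{\Phi_n}$ the \emph{Weil-Petersson measure}. It depends only on $X$ and $n$.

Below, ``almost surely'' refers to the product over all large $n$ of the measures in question, each divided by its mass.

\begin{theorem}\label{t1}
Let $X$ be a Fano manifold.

\noindent (i) Assume that ${\rm Aut}(X)$ is finite and that $X$ has a K\"ahler-Einstein metric $\omega_{KE}\in c_1(X)$. For every weak neighbourhood $U$ of $\omega_{KE}$ there is $c>0$ such that, for large $n$,
$$\sigma_n\big\{\tfrac1n[Z_s]\in U\big\}\geq 1-e^{-cn^k}.$$
Almost surely, $\frac1n[Z_{s_n}]$ converges weakly to $\omega_{KE}$, and the normalized volume forms $|s_n|^{-2/n}$ converge to that of $\omega_{KE}$ in $L^p$ for all $p<\infty$.

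\noindent (ii) In all other cases, fix a smooth metric $h$ on $K_X^{-1}$ and normalize sections by $\sup_X|s|_{h^n}=1$. For every $R>0$ there is $c>0$ such that, for large $n$,
$$\sigma_n\Big\{\int_X|s|^{-2/n}\leq e^{2R}\Big\}\leq e^{-cn^k}.$$
\end{theorem}

Total masses alone already detect K-semistability. For a linear subspace $\Lambda=\PP W$ of $\PP H^0(X,K_X^{-n})$, let $\vol(\Lambda)\in[0,1]$ be the mass of $\sigma_{\Phi_n|_W}$. We set $\vol(\Lambda)=0$ if $\Phi_n\equiv-\infty$ on $W$.

\begin{theorem}\label{t2}
Let $X$ be any Fano manifold.

\noindent (i) If $X$ is K-semistable, then for every $\epsilon>0$ there is $c>0$ such that, for large $n$, some $\Lambda$ of codimension at most $\epsilon n^k$ has $\vol(\Lambda)\geq1-e^{-cn^k}$.

\noindent (ii) Otherwise there are $\epsilon,c>0$ such that, for large $n$, every $\Lambda$ of codimension at most $\epsilon n^k$ has $\vol(\Lambda)\leq e^{-cn^k}$.
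\end{theorem}

Now let $L$ be arbitrary. Take $m\geq1$ such that $K_X\otimes L^m$ is globally generated, and a basis $\tau_1,\dots,\tau_M$ of its sections. For large $n$ we have the homogeneous potential
\begin{equation}\label{hodge}
\Phi_{n,m}(s)=-\frac{n}{2mM}\log\det\Big(\int_X i^{k^2}\frac{\tau_a\wedge\bar\tau_b}{|s|^{2m/n}}\Big)_{1\leq a,b\leq M},
\end{equation}
whose value is $-\infty$ when the integrals diverge. The matrix is that of the Hodge metric on one eigenspace of holomorphic $k$-forms on the cyclic cover $\{y^n=s\}$. The measure $\sigma_{n,m}:=\sigma_{\Phi_{n,m}}$ depends only on $X,L,n,m$. Formula \eqref{wp} is the case $L=K_X^{-1}$, $m=1$.

\begin{theorem}\label{t3}
Assume that ${\rm Aut}(X,L)/\mathbb{C}^*$ is finite and that $c_1(L)$ contains a K\"ahler metric $\omega_{csc}$ of constant scalar curvature. For each large $m$, the mass of $\sigma_{n,m}$ tends to $1$ as $n\to\infty$, and $\frac1n[Z_{s_n}]$ almost surely converges weakly to a non-random K\"ahler form $\omega_m$. The forms $\omega_m$ converge uniformly to $\omega_{csc}$. If $m_n\to\infty$ slowly enough, then for the measures $\sigma_{n,m_n}$, almost surely $\frac1n[Z_{s_n}]$ converges weakly to $\omega_{csc}$.
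\end{theorem}

To state the variational principle, fix a metric $h$ on $L$ with K\"ahler curvature form $\omega$. Let $\cP$ be the set of $\omega$-p.s.h.\ functions with the $L^1$ topology, and $\cP_0$ the subset where $\sup u=0$. For $s\in H^0(X,L^n)\setminus\{0\}$ put $u_s=\frac1n\log|s|_{h^n}$, so that $\frac1n[Z_s]=\omega+dd^cu_s$. Let $E$ be the Monge-Amp\`ere energy, recalled in Section 3. We call $F:\cP\to[-\infty,\infty)$ \emph{admissible} if it is continuous and non-decreasing, $F(0)$ is finite, and $F(u+t)=F(u)+t$ for $t\in\mathbb{R}$.

\begin{theorem}\label{t4}
Let $F$ be admissible. Assume that on $\{u\in\cP_0:E(u)>-\infty\}$ the functional $F-E$ has a finite minimum, attained at a single point $u_F$. Let $\Phi_n$ be any homogeneous potentials on $H^0(X,L^n)$ with $\Phi_n(s)=nF(u_s)+o(n)$ uniformly in $s$. Then for every weak neighbourhood $U$ of $\omega+dd^cu_F$ there is $c>0$ such that, for large $n$,
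$$\sigma_{\Phi_n}\big\{\tfrac1n[Z_s]\in U\big\}\geq1-e^{-cn^k}.$$
In particular $\frac1n[Z_{s_n}]\to\omega+dd^cu_F$ almost surely.
\end{theorem}

The closest earlier work is Berman's construction of K\"ahler-Einstein metrics from canonical random \emph{points}. He proved convergence when $K_X$ is ample \cite{be2}. The Fano case is a conjecture of his, discussed in \cite{xz}. Our model is different, and we do not prove that conjecture. Theorem \ref{t2} may be compared with the criterion of Fujita-Odaka \cite{fo} and Blum-Jonsson \cite{bj}, which uses the most singular divisors of basis type. A variational description of Gaussian zeros on $\PP^1$ is due to Zeitouni-Zelditch \cite{zz}, and we rely on the interpretation of $E$ by volumes of balls of sections \cite{bb}. Unlike \cite{ds,sh}, we give no convergence speed for the currents, and the growth of $m_n$ is not made explicit.

Section 2 contains the estimate on projective spaces, and Section 3 the proof of Theorem \ref{t4}. Fano manifolds are treated in Section 4 and general polarizations in Section 5.

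\section{Estimate for Monge-Amp\`ere measures}

Let $\Phi$ be a homogeneous potential on $\mathbb{C}^{N+1}$. For $b\in\mathbb{R}^{N+1}$ set
$$\ell_b(z)=\max_{0\leq i\leq N}(\log|z_i|+b_i).$$
We say that $\Phi$ is bounded if $\Phi-\ell_0$ is. In that case $\sigma_\Phi$ is the Bedford-Taylor product, a probability measure. In general $\sigma_\Phi$ is the increasing limit, as $R\to\infty$, of the restrictions of $\sigma_{\max(\Phi,\ell_0-R)}$ to $\{\Phi>\ell_0-R\}$.

We recall from \cite{gz} that $\sigma_\Phi$ does not charge pluripolar sets, and that it depends locally on $\Phi$ for the plurifine topology. For bounded $\Phi,\Psi$, the comparison principle reads
$$\sigma_\Phi\{\Psi<\Phi\}\leq\sigma_\Psi\{\Psi<\Phi\}.$$

Let $\lambda$ be the Lebesgue probability measure on the simplex
$$\Sigma=\{x\in\mathbb{R}^{N+1}:x_i\geq0,\ \textstyle\sum x_i=1\}.$$
Suppose that $\Psi(z)=g(\log|z_0|,\dots,\log|z_N|)$ is a bounded homogeneous potential. By the correspondence between real and complex Monge-Amp\`ere measures \cite{cgsz}, the torus $\mathbb{T}=\{|z_0|=\dots=|z_N|\}$ has mass
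\begin{equation}\label{toric}
\sigma_\Psi(\mathbb{T})=\lambda(\partial g(0)),
\end{equation}
where $\partial g(0)\subset\Sigma$ is the subdifferential of the convex function $g$.

The next inequality takes the place of the moderate estimates in \cite{sh}. It requires no regularity and has no constant depending on $N$.

\begin{proposition}\label{main}
If $\Phi\leq\ell_0$ is a homogeneous potential, then for all $b\in\mathbb{R}^{N+1}$,
$$\sigma_\Phi\{\Phi>\ell_b\}\leq\lambda\{x\in\Sigma:\langle b,x\rangle<0\}.$$
\end{proposition}

\begin{proof}
We may assume that $\Sigma_+=\{x\in\Sigma:\langle b,x\rangle\geq0\}$ is not empty. Define
$$g(y)=\max_{x\in\Sigma}\big(\langle x,y\rangle+\min(0,\langle b,x\rangle)\big),\qquad \Psi(z)=g(\log|z_0|,\dots,\log|z_N|).$$
The maximum can be taken over the finitely many vertices of $\Sigma_+$ and $\Sigma$. So $\Psi$ is a homogeneous potential, and $\ell_0-\max|b_i|\leq\Psi\leq\ell_b$.

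We have $g(0)=0$ and $g(y)\geq\langle x,y\rangle$ for $x\in\Sigma_+$. Thus $\Sigma_+\subset\partial g(0)$, and \eqref{toric} gives $\sigma_\Psi(\mathbb{T})\geq\lambda(\Sigma_+)$. Also $\Psi=\ell_0\geq\Phi$ on $\mathbb{T}$. Hence the plurifine open set $\Omega=\{\Psi<\Phi\}$ misses $\mathbb{T}$ and contains $\{\Phi>\ell_b\}$. By locality and comparison,
$$\sigma_\Phi(\Omega)=\sigma_{\max(\Phi,\Psi)}(\Omega)\leq\sigma_\Psi(\Omega)\leq1-\lambda(\Sigma_+).\qedhere$$
\end{proof}

\begin{lemma}\label{simplex}
Let $B,\delta>0$. If $|b_i|\leq B$ for all $i$ and the mean of the $b_i$ is at least $\delta B$, then $\lambda\{\langle b,x\rangle\leq0\}\leq e^{-\delta^2(N+1)/4}$.
\end{lemma}

\begin{proof}
The measure $\lambda$ is the law of $\xi/\sum\xi_i$, where the $\xi_i$ are independent standard exponential variables. Put $t=\delta/(2B)$, so that $|tb_i|\leq\delta/2\leq1/2$. By Markov's inequality, the probability that $\sum b_i\xi_i\leq0$ is at most
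$$\prod(1+tb_i)^{-1}\leq\exp\sum(-tb_i+t^2b_i^2)\leq e^{-\delta^2(N+1)/4}.\qedhere$$
\end{proof}

\section{Zeros of sections and a variational principle}

Write $\omega_u=\omega+dd^cu$, $V=c_1(L)^k$ and $\mu(u)=\omega_u^k/V$. Let $\cH$ be the set of smooth $u$ with $\omega_u>0$, and put $\hat u_s=u_s-\sup u_s$. The map $s\mapsto\hat u_s\in\cP_0$ is continuous. For bounded $u\in\cP$,
\begin{equation}\label{energy}
E(u)=\frac1{(k+1)V}\sum_{j=0}^k\int_Xu\,\omega_u^j\wedge\omega^{k-j},
\end{equation}
and $E$ extends to $\cP$ by decreasing limits. We need the following facts from \cite{gz}.
\begin{itemize}
\item $\cP_0$ is compact, and $u\mapsto\omega_u$ identifies it with the space of positive closed currents in $c_1(L)$. For continuous $v$, the function $u\mapsto\sup(u-v)$ is continuous on $\cP$.
\item Every $u\in\cP$ is a decreasing limit of elements of $\cH$.
\item $E$ is non-decreasing, concave and upper semicontinuous, and $E(u+t)=E(u)+t$. Its differential on $\cH$ is $\mu$.
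\end{itemize}

For $v\in\cH$, let $\|s\|_{2,v}$ and $\|s\|_{\infty,v}$ be the norms of $|s|_{h^n}e^{-nv}$ in $L^2(\mu(0))$ and $L^\infty$. The submean inequality gives
\begin{equation}\label{bm}
\|s\|_{2,v}\leq\|s\|_{\infty,v}\leq C_vn^{k/2}\|s\|_{2,v}.
\end{equation}
Given $v,w\in\cH$, choose a basis $e_0,\dots,e_{k_n}$ of $H^0(X,L^n)$ which is orthonormal for $\|\cdot\|_{2,w}$ and orthogonal for $\|\cdot\|_{2,v}$. The numbers $a_i=\log\|e_i\|_{2,v}$ satisfy
\begin{equation}\label{balls}
|a_i|\leq n\sup|v-w|,\qquad \frac1{k_n+1}\sum a_i=n\big(E(w)-E(v)\big)+o(n).
\end{equation}
The second relation is the asymptotic formula for volumes of unit balls of sections \cite{bb}.

\begin{proposition}\label{conc}
Let $G$ be admissible and real-valued. Let $\cK\subset\cP_0$ be a closed set containing no minimizer of $G-E$. There are $\eta,c,n_0>0$ with the following property. If $n\geq n_0$ and $\Phi$ is a homogeneous potential on $H^0(X,L^n)$ with $|\Phi(s)-nG(u_s)|\leq\eta n$ for all $s$, then
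$$\sigma_\Phi\{\hat u_s\in\cK\}\leq e^{-cn^k}.$$
\end{proposition}

\begin{proof}
The function $G-E$ is lower semicontinuous and invariant under addition of constants. By compactness it has a finite minimum $d$, and $G-E\geq d+7\eta$ on $\cK$ for some $\eta>0$. Regularizing a minimizer, we find $w\in\cH$ with $G(w)=0$ and $E(w)\geq-d-\eta$.

On the compact set $\cK'=\{u-G(u):u\in\cK\}$ we have $E\leq-d-7\eta$. So each $u\in\cK'$ satisfies $\sup(u-v)<0$ for some $v\in\cH$ with $E(v)\leq-d-6\eta$. This condition is open in $u$, so finitely many functions $v$ suffice. They do not depend on $n$. It is therefore enough to bound, for one such $v$, the mass of
$$A_v=\{s:\sup(u_s-v)<G(u_s)\}=\{s:\log\|s\|_{\infty,v}<nG(u_s)\}.$$

Write $s=\sum z_ie_i$ in the basis used in \eqref{balls}. Since $G$ is admissible and $G(w)=0$, we have $G(u_s)\leq\sup(u_s-w)$. By \eqref{bm}, for large $n$ and all $s$,
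$$\Phi(s)\leq\log\|s\|_{\infty,w}+\eta n\leq\ell_0(z)+2\eta n.$$
On $A_v$ we also have
$$\Phi(s)>\log\|s\|_{2,v}-\eta n\geq\ell_a(z)-\eta n.$$
Apply Proposition \ref{main} to $\Phi-2\eta n$ and $b_i=a_i-3\eta n$. We get $\sigma_\Phi(A_v)\leq\lambda\{\langle b,x\rangle<0\}$. As $E(w)-E(v)\geq5\eta$, \eqref{balls} shows that the $b_i$ are $O(n)$ and have mean at least $\eta n$ for large $n$. Lemma \ref{simplex} finishes the proof.
\end{proof}

\begin{proof}[\bf End of the proof of Theorem \ref{t4}]
Choose $R$ with $F(u_F)>1-R$ and put
\begin{equation}\label{trunc}
G(u)=\max(F(u),\sup u-R),\qquad\Phi_n'(s)=\max(\Phi_n(s),n\sup u_s-nR).
\end{equation}
Then $G$ is admissible and real-valued. Since $n\sup u_s$ is the logarithm of a norm, $\Phi_n'$ is a homogeneous potential, and $\Phi_n'(s)=nG(u_s)+o(n)$. We have $G\geq F$ with equality at $u_F$. So $u_F$ is the only minimizer of $G-E$ on $\cP_0$.

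The set $U'=\{u\in\cP_0:\omega_u\in U,\ F(u)>1-R\}$ contains $u_F$, and we may assume that it is open. Proposition \ref{conc} gives $\sigma_{\Phi_n'}\{\hat u_s\in U'\}\geq1-e^{-cn^k}$. For large $n$ we have $\Phi_n'=\Phi_n$ on the open set $\{\hat u_s\in U'\}$, so the same bound holds for $\sigma_{\Phi_n}$. As $\sigma_{\Phi_n}$ has mass at most $1$, the bound survives normalization. The last assertion follows from the Borel-Cantelli lemma.
\end{proof}

\begin{example}\rm
For $F(u)=\sup u$ the minimizer is $0$. By \eqref{bm}, the zeros equidistribute towards $\omega$ for the measures $(\omega_{FS}+dd^c\varphi_n)^{k_n}$ whenever the $\varphi_n$ are $\omega_{FS}$-p.s.h.\ with oscillation $o(n)$. Here $\omega_{FS}$ is defined by $\|\cdot\|_{2,0}$. In the case of equal potentials, this removes the H\"older condition and the exponential smallness from \cite[Theorem 1.1]{sh}. The potentials $\log\|\cdot\|_{2,v}$ with $v$ small and non-constant show that $o(n)$ is optimal.
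\end{example}

We now check that \eqref{wp} and \eqref{hodge} fit this setting. Define
$$F_m(u)=-\frac1{2mM}\log\Big(\frac1{M!}\int_{X^M}|\det(\tau_a(x_b))|^2_{h^m}\,e^{-2m\sum_b u(x_b)}\Big).$$
When finite, the quantity in parentheses is the Gram determinant of the $\tau_a$ for the metric $h^me^{-2mu}$. Hence $\Phi_{n,m}(s)=nF_m(u_s)$.

We use Berndtsson's positivity theorem \cite{bo1,bo2} in the following form: if $u_t(x)$ is bounded and jointly $\omega$-p.s.h.\ in $x\in X$ and a complex parameter $t$, then $F_m(u_t)$ is p.s.h.\ in $t$. See \cite{be1} for non-smooth families.

\begin{lemma}\label{adm}
If $K_X\otimes L^m$ is globally generated, then $F_m$ is admissible and $\Phi_{n,m}$ is a homogeneous potential for large $n$.
\end{lemma}

\begin{proof}
For admissibility only continuity needs proof. Let $u_j\to u$ in $\cP$. If $F_m(u)=-\infty$, Fatou's lemma gives $F_m(u_j)\to-\infty$. Otherwise $e^{-2mu}$ is integrable, because for every $x_1$ there are $x_2,\dots,x_M$ with $\det(\tau_a(x_b))\neq0$. By the openness theorem \cite{bo3}, $e^{-2m'u}$ is integrable for some $m'>m$. The theorem of Demailly-Koll\'ar \cite{dk} then says that $e^{-2mu_j}\to e^{-2mu}$ in $L^1$. So $F_m(u_j)\to F_m(u)$.

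Let $n>m$ be such that $L^n$ is very ample, and let $(e_i)$ be a basis of its sections. As $\epsilon\downarrow0$, the smooth functions $\frac1{2n}\log(|s|_{h^n}^2+\epsilon\sum|e_i|_{h^n}^2)$ decrease to $u_s$. They are jointly $\omega$-p.s.h.\ in $(x,s)$. So $\Phi_{n,m}$ is a decreasing limit of p.s.h.\ functions. It is finite when $Z_s$ is smooth.
\end{proof}

\section{Zeros of sections of anticanonical bundles}

Here $L=K_X^{-1}$. The metric $h$ defines a volume form $dV$, and $\Phi_n(s)=nF(u_s)$ with
$$F(u)=F_1(u)=-\frac12\log\int_Xe^{-2u}dV.$$
Thus $F-E$ is the Ding functional. By \cite{bbgz}, a function of finite energy minimizes it if and only if $\mu(u)=e^{2F(u)-2u}dV$, and then $\omega_u$ is a smooth K\"ahler-Einstein metric. When ${\rm Aut}(X)$ is finite there is at most one such metric, by the Bando-Mabuchi theorem.

\begin{proof}[\bf Proof of Theorem \ref{t1}]
(i) The estimate and the convergence of the currents follow from Lemma \ref{adm} and Theorem \ref{t4}. Almost surely $\hat u_{s_n}$ tends in $L^1$ to the smooth function $u_F$. By \cite{dk}, $e^{-2\hat u_{s_n}}\to e^{-2u_F}$ in every $L^p$.

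(ii) Suppose that ${\rm Aut}(X)$ is infinite. Being a linear algebraic group, it contains a non-trivial holomorphic flow. This flow acts linearly on $H^0(X,L^n)$ and preserves $\Phi_n$. For large $n$ it acts non-trivially on $\PP H^0(X,L^n)$. Off its fixed locus, $dd^c\Phi_n$ has local potentials which are independent of one coordinate. Hence $\sigma_n=0$.

Suppose now that there is no K\"ahler-Einstein metric. Define $G$ and $\Phi_n'$ by \eqref{trunc} with $R+1$ in place of $R$, and let $\cK=\{u\in\cP_0:F(u)\geq-R\}$. The set to be estimated is $\{\hat u_s\in\cK\}$, and $\Phi_n'=\Phi_n$ near it. By Proposition \ref{conc}, it suffices to show that $\cK$ contains no minimizer $u$ of $G-E$.

Such a $u$ would have finite energy. For a continuous function $f$, let $P_t$ be the largest $\omega$-p.s.h.\ function below $u+tf$. It differs from $u$ by at most $|t|\sup|f|$, so $G(P_t)=F(P_t)$ for small $t$. Therefore
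$$F(u+tf)-E(P_t)\geq G(P_t)-E(P_t)\geq F(u)-E(u),$$
with equality at $t=0$. The derivative of $E(P_t)$ at $0$ is $\int f\mu(u)$, see \cite[Section 4]{bbgz}. It follows that $\mu(u)=e^{2F(u)-2u}dV$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t2}]
(i) By a theorem of Li \cite{li2}, K-semistability implies $F\geq E-C$ on $\cH$, hence on $\cP$. Fix $r\geq3$ and $s_0\in H^0(X,L^r)$ with smooth divisor, normalized so that $u_0:=u_{s_0}$ lies in $\cP_0$. Then $e^{-4u_0}$ is integrable. Since $dV$ is a moderate measure, there is $0<\alpha\leq1/2$ such that $\int e^{-4\alpha u}dV$ is bounded on $\cP_0$. By the Cauchy-Schwarz inequality, $F(\alpha u+(1-\alpha)u_0)$ is bounded below on $\cP_0$.

For $0\leq t\leq1/2$ define admissible functionals
$$F^t(u)=\frac{F((1-t)u+tu_0)}{1-t},\qquad G^t(u)=\max(F^t(u),\sup u-R).$$
Fix a small $t>0$ and put $\theta=t/(1-\alpha)$. We have
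$$(1-t)u+tu_0=(1-\theta)u+\theta\big(\alpha u+(1-\alpha)u_0\big).$$
By H\"older's inequality $F$ is concave. Hence
$$F^t\geq\gamma E-C'\quad\text{on }\cP_0,\qquad\text{where }\gamma=\frac{1-\theta}{1-t}\in(0,1).$$
On $\cK=\{u\in\cP_0:F^t(u)\leq1-R\}$ this gives $E\leq(C'+1-R)/\gamma$ and $G^t-E\geq-(1-\gamma)E-C'$. The resulting lower bound tends to $+\infty$ with $R$, while $(G^t-E)(0)$ stays bounded. We can thus fix $R$ so that $\cK$ contains no minimizer of $G^t-E$.

Put $l=\lfloor tn/r\rfloor$, $p=n-rl$, $t_n=rl/n$, and
$$\Lambda=\PP\big(s_0^l\,H^0(X,L^p)\big).$$
If $t$ was chosen small enough, its codimension $k_n-k_p$ is at most $\epsilon n^k$ for large $n$. For $s\in H^0(X,L^p)$ we have $\Phi_n(s_0^ls)=pF^{t_n}(u_s)$. By joint continuity and compactness, $G^{t_n}\to G^t$ uniformly. So Proposition \ref{conc} applies in degree $p$ to the homogeneous potential $pG^{t_n}(u_s)$. Its measure gives mass at least $1-e^{-cp^k}$ to the open set $\{\hat u_s\notin\cK\}$. For large $n$, this potential equals $\Phi_n(s_0^ls)$ there. Hence $\vol(\Lambda)\geq1-e^{-cp^k}$, and $p\geq n/2$.

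(ii) Let $D$ be a prime divisor on a smooth birational model $\pi:Y\to X$, and $A=1+{\rm ord}_D(K_{Y/X})$. A basis of a space of sections is \emph{adapted} if each subspace $\{{\rm ord}_D\geq j\}$ is spanned by some of its elements. The mean of ${\rm ord}_D$ over an adapted basis of $H^0(X,L^n)$ is $nS+o(n)$ for a constant $S$, and ${\rm ord}_D\leq Tn$ on non-zero sections for a constant $T$, see \cite{fo,bj}. Since $X$ is not K-semistable, the Fujita-Li criterion \cite{fu,li1} provides $D$ with $S>A$.

Let $\Lambda=\PP W$ have codimension at most $\epsilon n^k$, and let $e_0,\dots,e_N$ be an adapted basis of $W$. Its list of vanishing orders is that of $H^0(X,L^n)$ with at most $\epsilon n^k$ entries deleted. So for small $\epsilon$ and large $n$, the numbers $b_i={\rm ord}_D(e_i)-nA$ are $O(n)$ and have mean at least $n(S-A)/2$, uniformly in $W$.

Take a coordinate polydisc at a general point of $D$, in which $D=\{y_1=0\}$. For $t\geq0$, the part where $|y_1|<e^{-t}$ has $\pi^*dV$-volume at least $c'e^{-2tA}$. On this part, $s=\sum z_ie_i$ satisfies
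$$|s|_{h^n}\leq C\max_i|z_i|e^{-t\,{\rm ord}_D(e_i)}.$$
Restricting the integral in \eqref{wp} to it, we obtain
$$\Phi_n(s)\leq\max_i(\log|z_i|-tb_i)+C_0,$$
where $C_0>0$ may depend on $n$ and the basis, but not on $t$. Proposition \ref{main}, applied to $\Phi_n|_W-C_0$ in the coordinates $e^{-tb_i}z_i$, yields
$$\sigma_{\Phi_n|_W}\{\Phi_n>\ell_0(z)-R\}\leq\lambda\{t\langle b,x\rangle<R+C_0\}.$$
Let $t\to\infty$ and then $R\to\infty$. We get $\vol(\Lambda)\leq\lambda\{\langle b,x\rangle\leq0\}$, and Lemma \ref{simplex} applies.
\end{proof}

\section{Zeros of sections and constant scalar curvature}

Under the hypotheses of Theorem \ref{t3}, we choose $h$ so that $\omega=\omega_{csc}$. For $u\in\cH$, let $(\tau_a)$ be an orthonormal basis of $H^0(X,K_X\otimes L^m)$ for the metric $h^me^{-2mu}$. We view $|\tau_a|^2$ as a volume form. The differential of $F_m$ at $u$ is the Bergman probability measure
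$$\beta_m(u)=\frac1M\sum|\tau_a|^2.$$

The functional $F_m-E$ and its critical points were studied by Berndtsson \cite{bo2}, Berman \cite{be1} and Berman-Keller \cite{bk}. The next statement is an adjoint version of Donaldson's theorem on balanced metrics \cite{do}. We give a full proof because we need uniqueness among singular potentials. Step 1 follows \cite{do}, Step 2 starts from Berndtsson's curvature computation \cite{bo2}, and the perturbation in Step 4 is modelled on \cite{bebo}.

\begin{proposition}\label{bal}
For large $m$ there is $u_m\in\cH$ which, up to constants, is the unique minimizer of $F_m-E$ among functions of finite energy. Moreover $u_m\to0$ in $\mathscr{C}^2$.
\end{proposition}

\begin{proof}
Let $\cD=\nabla^{0,1}\bar\partial$. For the metric $\omega$, the Lichnerowicz operator $\cD^*\cD$ is real and elliptic of order four, and it is a non-zero multiple of the linearized scalar curvature. By the hypothesis on automorphisms, its kernel consists of the constants \cite{do}. Means of functions are taken with respect to $\mu(0)$, and $H^j$ denotes the Sobolev spaces.

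\medskip\noindent\emph{Step 1: approximate critical points.}
The Bergman kernel expansion \cite[Section 4.1]{mm}, with $K_X$ carrying the metric induced by $\omega_u$, gives
$$\beta_m(u)/\mu(u)\sim1+m^{-1}B_1(u)+m^{-2}B_2(u)+\cdots.$$
It holds in every $\mathscr{C}^r$ norm, uniformly on $\mathscr{C}^\infty$-compact subsets of $\cH$, and the $B_j$ depend smoothly on finite jets of $u$. Let $\rho_u$ be the trace of the Ricci form of $\omega_u$. Up to a common factor, $L^m$ contributes $\rho_u/2$ to the first coefficient and $K_X$ contributes $-\rho_u$. Hence $B_1(0)=0$, and the differential of $B_1$ at $0$ is a non-zero multiple of $\cD^*\cD$.

Fix an integer $q$ and substitute $u'=\sum_{j=1}^qm^{-j}f_j$. The coefficient of $m^{-j-1}$ is the sum of $dB_1(f_j)$ and a function determined by $f_1,\dots,f_{j-1}$. If the previous coefficients vanish, this function has mean zero, since $\beta_m$ and $\mu$ have equal mass. So we can choose successively smooth $f_j$ of mean zero such that
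\begin{equation}\label{approx}
\beta_m(u')-\mu(u')=O(m^{-q-2})\quad\text{in every }\mathscr{C}^r.
\end{equation}
From now on constants may depend on $q$, but not on $m$.

\medskip\noindent\emph{Step 2: a lower bound for the Hessian.}
Let $f$ be smooth and real with mean zero. Let $Q(f)$ be the second derivative of $(F_m-E)(u'+tf)$ at $t=0$. We claim that
\begin{equation}\label{hess}
Q(f)\geq cm^{-1}\|f\|_{H^1}^2.
\end{equation}
We use the K\"ahler metric $2\pi\omega_{u'}$ and an orthonormal basis $(\tau_a)$ for $u'$. Let $\Pi$ be the Bergman projection. Direct differentiation gives
$$\tfrac12Q(f)=\int|\bar\partial f|^2\mu(u')-\frac mM\sum\|(1-\Pi)(f\tau_a)\|^2.$$
On $L^m$-valued $(k,1)$-forms, the Bochner-Kodaira-Nakano identity reads $\Delta''=\Delta'+m$. Put $\phi_a=\bar\partial f\wedge\tau_a$. Since $(1-\Pi)(f\tau_a)$ is the minimal solution of $\bar\partial\chi=\phi_a$, its squared norm is $\langle(m+\Delta')^{-1}\phi_a,\phi_a\rangle$. By \eqref{approx},
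$$\tfrac12Q(f)=Q_0(f)+O(m^{-q-2})\|f\|_{H^1}^2,\qquad Q_0(f):=\frac1M\sum\langle\Delta'(m+\Delta')^{-1}\phi_a,\phi_a\rangle.$$

Let $g$ be another smooth function and $\psi_a=\bar\partial g\wedge\tau_a$. In this bidegree $\Delta'=D'D'^*$, where $D'$ is the $(1,0)$-part of the Chern connection and $D'^*=-\sum_j\iota_j\nabla_{\bar\jmath}$ in a unitary frame. Since $\tau_a$ is a holomorphic form of top degree,
$$\frac1M\sum\langle\Delta'\phi_a,\psi_a\rangle=\int\langle\cD f,\cD g\rangle\,\beta_m(u')=:I_m(f,g).$$
The same formula for $D'^*$ gives, in pointwise norms,
$$|\Delta'\psi_a|\leq C\big(|\nabla\cD g||\tau_a|+|\cD g||\nabla\tau_a|\big).$$
Cauchy's estimates on balls of radius $m^{-1/2}$ give $\sum|\nabla\tau_a|^2\leq Cm^{k+1}$, and $M\asymp m^k$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{cs}
|I_m(f,g)|^2\leq Q_0(f)\cdot\frac1M\sum\langle\Delta'(m+\Delta')\psi_a,\psi_a\rangle\leq Cm\,Q_0(f)\|g\|_{H^3}^2.
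\end{equation}

As $m\to\infty$, we have $u'\to0$ and $\beta_m(u')\to\mu(0)$ smoothly. After one integration by parts, $I_m$ therefore converges in norm, as a form on $H^1\times H^3$, to $I(f,g)=\int f\,\cD^*\cD g\,\mu(0)$. Here the operators are those of the limit metric. Choose $g$ with $\cD^*\cD g=d^*df$ and $\|g\|_{H^3}\leq C\|f\|_{H^1}$. Then $I(f,g)\geq c\|f\|_{H^1}^2$, and the same holds for $|I_m(f,g)|$ when $m$ is large. Now \eqref{cs} implies \eqref{hess}.

\medskip\noindent\emph{Step 3: exact critical points.}
Consider $\Gamma(u)=(\beta_m(u)-\mu(u))/\mu(0)$ as a map from $\mathscr{C}^{2,1/2}$ to $\mathscr{C}^{0,1/2}$, both restricted to functions of mean zero. Let $\|f\|_{\mathscr{C}^{2,1/2}}\leq1/m$. The Gram matrix of the $\tau_a$ for $u'+f$ has eigenvalues in $[e^{-2},e^2]$. The measure $\beta_m(u'+f)$ is $M^{-1}e^{-2mf}$ times the contraction of its inverse with the products $\tau_a\bar\tau_b$. So on this ball the first two derivatives of $\beta_m$, as multilinear maps on $\mathscr{C}^{0,1/2}$, are $O(m^{\kappa})$, where $\kappa$ depends only on $k$.

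Thus $d\Gamma(u')$ is the sum of a uniformly elliptic operator of order two and an operator of order zero with norm $O(m^\kappa)$. It has index zero. Since $\int f\,d\Gamma(u')f\,\mu(0)=Q(f)$, inequality \eqref{hess} gives $\|f\|_{L^2}\leq Cm\|d\Gamma(u')f\|_{L^2}$. By Schauder estimates and interpolation, $d\Gamma(u')$ has an inverse of norm $O(m^{\kappa'})$, where $\kappa'$ depends only on $k$.

Take $q>\kappa+2\kappa'$. By \eqref{approx} and the contraction principle, $\Gamma$ has a zero $u_m$ at distance $O(m^{\kappa'-q-2})$ from $u'$, and $d\Gamma(u_m)$ is invertible. We have $u_m\to0$ in $\mathscr{C}^{2,1/2}$, and $u_m\in\cH$ by elliptic regularity.

\medskip\noindent\emph{Step 4: minimality and uniqueness.}
Fix a large $m$ and a smooth positive probability volume form $\nu$. For small $\epsilon\geq0$, the implicit function theorem gives $v^\epsilon\in\cH$, continuous in $\epsilon$, with $v^0=u_m$ and
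$$\mu(v^\epsilon)=(1-\epsilon)\beta_m(v^\epsilon)+\epsilon\nu.$$
Put $J(u)=\int u\,\nu-E(u)$. We show that $v^\epsilon$ minimizes
$$\mathcal{F}_\epsilon=(1-\epsilon)(F_m-E)+\epsilon J.$$

Join $v^\epsilon$ to any $w\in\cH$ by the weak geodesic $(w_t)_{0\leq t\leq1}$, see \cite{gz}. It is Lipschitz and convex in $t$, the family $w_{{\rm Re}\,t}$ is jointly $\omega$-p.s.h., and $E(w_t)$ is affine. By Berndtsson's theorem, $\mathcal{F}_\epsilon(w_t)$ is convex. By concavity of $E$, the slope of $E(w_t)$ is at most $\int\dot w_0\,\mu(v^\epsilon)$. So the right derivative of $\mathcal{F}_\epsilon(w_t)$ at $0$ is at least
$$\int\dot w_0\big((1-\epsilon)\beta_m(v^\epsilon)+\epsilon\nu-\mu(v^\epsilon)\big)=0.$$
Hence $\mathcal{F}_\epsilon(w)\geq\mathcal{F}_\epsilon(v^\epsilon)$. By decreasing approximation, this holds for all $w$ of finite energy. In particular $u_m$ minimizes $F_m-E$.

Let $w$ be any minimizer of $F_m-E$, normalized by $E(w)=E(u_m)$. For $\epsilon>0$, the inequalities $\mathcal{F}_\epsilon(w)\geq\mathcal{F}_\epsilon(v^\epsilon)$ and $(F_m-E)(w)\leq(F_m-E)(v^\epsilon)$ give $J(w)\geq J(v^\epsilon)$. Letting $\epsilon\to0$, we get $\int(w-u_m)\nu\geq0$. Since $\nu$ is arbitrary, $w\geq u_m$. Formula \eqref{energy} with reference form $\omega_{u_m}$ now gives
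$$0=E(w)-E(u_m)\geq\frac1{k+1}\int(w-u_m)\,\mu(u_m).$$
Therefore $w=u_m$.
\end{proof}

\begin{proof}[\bf End of the proof of Theorem \ref{t3}]
By Lemma \ref{adm} and Proposition \ref{bal}, Theorem \ref{t4} applies to $F_m$ for each large $m$. The limit is $\omega_m=\omega+dd^cu_m$, and $\omega_m\to\omega_{csc}$ uniformly.

Fix a distance defining the weak topology on the positive closed currents in $c_1(L)$. For each large $m$ there is $n(m)$ such that, for $n\geq n(m)$, the normalized measure $\sigma_{n,m}$ gives mass at most $n^{-2}$ to
$$\big\{{\rm dist}\big(\tfrac1n[Z_s],\omega_m\big)>1/m\big\}.$$
Let $m_n\to\infty$ be any sequence with $n(m_n)\leq n$ for large $n$. By the Borel-Cantelli lemma, $\frac1n[Z_{s_n}]\to\omega_{csc}$ almost surely.
\end{proof}

\end{document}
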